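\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{propertyA}{Property A}

\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\wc}{\mathbf{wc}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\ldt}{lt}
\DeclareMathOperator{\diag}{diag}

\title[Elliptic canonical bases for two points]{A short proof of Hikita's classification of elliptic canonical bases for the Hilbert scheme of two points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hikita's classification of elliptic canonical bases for the Hilbert scheme of two points in the plane. Existence follows from the three-term relation for theta functions of order two, and completeness from the fact that a holomorphic elliptic function is constant. The $K$-theoretic canonical bases at all slopes are recovered along the way.
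\end{abstract}

\maketitle

\section{Introduction}

Canonical bases in equivariant $K$-theory go back to the work of Lusztig \cite{Lu} on Springer resolutions. Hikita \cite{H1} extended their definition to conical symplectic resolutions with a symplectic dual. For toric hyper-K\"ahler manifolds he also lifted them to the elliptic level, using the stable bases of Aganagic-Okounkov \cite{AO}. In \cite{H2} he proposed conditions on such lifts in general. The main result there, \cite[Theorem 4.1]{H2}, finds all the lifts for the Hilbert scheme of two points in the plane.

The purpose of this note is to simplify the proof of that theorem. The central condition is a bilinear equation which factors the matrix of elliptic stable bases. The proof in \cite{H2}, the only earlier one that we know, derives $q$-difference equations in the equivariant parameter, expands one basis vector with sixteen unknown coefficients, and eliminates them by comparing Fourier series. It then needs a four-term identity with five theta factors in each term, which is proved by reindexing five-fold sums and separating cases modulo $3$. The $K$-theoretic canonical bases are found beforehand by a separate algorithm and verified case by case.

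We replace these steps by three observations. First, the off-diagonal entry of the stable matrix is a single product of theta functions. Once this is seen, each nonzero entry of the bilinear equation is the linear relation among three values of a theta function of order two. Second, one determinant and one division show that every solution has the expected shape, with no system of coefficients to solve. Third, the bar invariance of the $K$-theoretic bases at every slope, on a wall or not, is a limit of the elliptic factorization.

The theorem and its formulas are Hikita's. We also borrow three ideas from \cite[Section 4]{H2}: the zero entry of the stable matrix forces an antisymmetry, the substitution $a\mapsto a^{-1}$ gives elliptic bar invariance, and leading terms bound the exponents. The three-term relation is a form of the classical identity of Weierstrass, whose history is told in \cite{K}. It is known to appear in the mirror symmetry of stable bases, see for example \cite[Section 9]{BR}. The uniqueness of canonical bases is the standard argument of Kazhdan-Lusztig \cite{KL}. From \cite{H2} we assume only the data needed to state the theorem, among them Smirnov's formula \cite{S} for the stable basis. The printed statement needs two small corrections, which are explained after Theorem~\ref{main}.

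In section 2, we recall the conditions to be solved. In section 3, we factor the stable matrix and read off the $K$-theoretic canonical bases. In section 4, we state and prove the classification.

\section{Conditions on elliptic canonical bases}

This section specializes the definitions of \cite{H2} to our example.

\subsection{Elliptic stable bases}

Let $X\cong T^{\ast}\bb{P}^1$ be the locus in $\mathrm{Hilb}^2(\bb{C}^2)$ where the center of mass is zero. It carries an action of $H\times\bb{S}=\bb{C}^{\times}_a\times\bb{C}^{\times}_v$ with two fixed points $[2]$ and $[1,1]$. We write classes as columns of their restrictions to these points, in this order, and multiply columns componentwise. The powers of the ample generator of the Picard group are
\[
\cO(n)={}^t\!\left(v^{2n}a^{-n},\ v^{2n}a^{n}\right).
\]

Let $z\in\bb{C}^{\times}$ be the K\"ahler parameter and let $0<|q|<1$. Multi-valued functions are regarded as functions of the logarithms of $a,z,v,q$. Limits as $q\to0$ are taken with $\arg q$ bounded and the other variables fixed. We write $F^{\ast}$ for the result of exchanging $a$ and $z$ in $F$, $\overline{F}$ for the result of $v\mapsto v^{-1}$, and $\delta_z^sF$ for the result of $z\mapsto q^sz$. On matrices these act entry by entry. Put
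\[
\vartheta(x)\coloneqq(x^{1/2}-x^{-1/2})\prod_{m\geq1}(1-q^mx)(1-q^mx^{-1}),\qquad
\Omega\coloneqq\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The elliptic stable bases for the two chambers are the columns of
\[
\Stab_+=\begin{pmatrix}\vartheta(a^2)\vartheta(v^2z^2)&S\\0&\vartheta(v^2a^2)\vartheta(z^2)\end{pmatrix},\qquad
\Stab_-=\Omega\cdot\Stab_+|_{a\mapsto a^{-1}}\cdot\Omega,
\]
where
\begin{equation}\label{Smirnov}
S=\vartheta(v^2)\,\frac{\vartheta(z^2)\vartheta(va)\vartheta(vz/a^2)+\vartheta(a^2)\vartheta(vz^2/a)\vartheta(v/z)}{\vartheta(vz)\vartheta(v/a)}.
\end{equation}
This is \cite[Theorem 4]{S} in the normalization of \cite[Section 3.1]{H2}, rewritten using $\vartheta(x^{-1})=-\vartheta(x)$.

\subsection{$K$-theory limits}

We multiply all $K$-theory classes by the single-valued column $a^{3/2}\cO(\half)$, denoted by $\sqrt{\mca{L}(\kappa)}$ in \cite{H2}, and omit this factor from the notation. By the projective bundle theorem, $a^{1/2}\cO(n-\half)$ and $a^{1/2}\cO(n+\half)$ then form a $\bb{Z}[a^{\pm1},v^{\pm1}]$-basis of $K_{H\times\bb{S}}(X)$ for each $n\in\bb{Z}$. The $K$-theoretic stable bases at a slope $s\in\bb{R}$ are the columns of
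\[
\Stab^K_{\pm,s}\coloneqq v^{-1/2}\lim_{q\to0}\delta_z^{-s}\left(\Stab_{\pm}D_{\pm}^{-1}\right),\qquad
D_{\pm}\coloneqq\diag\left(\vartheta(v^{\pm1}z^2),\vartheta(v^{\mp1}z^2)\right).
\]
The bar involution $\beta_s$ is the map on $\bb{Q}(a,z,v)^2$ which is semilinear for $v\mapsto v^{-1}$ and sends the columns of $\Stab^K_{+,s}$ to those of $-v\,\Stab^K_{-,s}$. A slope $s$ is called generic if $2s\notin\bb{Z}$, and a wall otherwise.

\begin{dfn}\label{Kcan}
The $K$-theoretic canonical basis at $s$ is the pair of $\beta_s$-invariant columns $C_s=(\mca{E}_s([2]),\mca{E}_s([1,1]))$ with the following property.
\begin{enumerate}
\item For generic $s$, it is a basis of $K_{H\times\bb{S}}(X)$ and $C_s^{-1}\Stab^K_{+,s}\to1$ as $v\to\infty$. We put $\bb{B}_s\coloneqq a^{\bb{Z}}\mca{E}_s([2])\cup a^{\bb{Z}}\mca{E}_s([1,1])$.
\item For a wall $s$, put $s_{\pm}\coloneqq s\pm\frac14$. There is a bijection $\wc:\bb{B}_{s_+}\to\bb{B}_{s_-}$ commuting with $a$ such that, for each $p$ and $\mca{E}=\mca{E}_{s_+}(p)$, either $\mca{E}_s(p)=\mca{E}=\wc(\mca{E})$ or
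\[
\mca{E}_s(p)=\mca{E}+\sum_{0<j<d,\ js\in\bb{Z}}z^{-j}\mca{F}_j\pm z^{-d}\,\wc(\mca{E})
\]
for an integer $d>0$. In the second case, $\wc(\mca{E})$ and the $\mca{F}_j$ lie in the $v^{-1}\bb{Z}[v^{-1}]$-span of $\bb{B}_{s_+}$, and the $\mca{F}_j$ also lie in the $v\bb{Z}[v]$-span of $\bb{B}_{s_-}$.
\end{enumerate}
\end{dfn}

There is at most one such pair. Indeed, the transition matrix $U$ between two of them satisfies $\overline{U}=U$. The entries of $U-1$ lie in $v^{-1}\bb{Z}[a^{\pm1},v^{-1}]$ in case (1), and in $v^{-1}\bb{Z}[a^{\pm1},v^{-1}][[z^{-1}]]$ in case (2). Hence $U=1$.

Let $\Xi$ be the quotient of the union of all $\bb{B}_s$ by the relations $\mca{E}\sim a\mca{E}$ and $\mca{E}\sim\wc(\mca{E})$. We label the class of $\mca{E}_{1/4}(p)$ by $p$. Proposition~\ref{Kprop} will show that this identifies $\Xi$ with $\{[2],[1,1]\}$. For $\mu\in\Xi$, put $[\mca{E}_s(\mu)]\coloneqq\pm a^{\bb{Z}}z^{\bb{Z}}\mca{E}_s(p)$, where $p$ is chosen so that $\mca{E}_{s+\varepsilon}(p)\in\mu$ for small $\varepsilon>0$.

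The unknown elliptic canonical basis, called $\mca{E}^{ell}_{\mathfrak{X}}$ in \cite{H2}, is a matrix
\[
E=\bigl(E([2]),E([1,1])\bigr)=\begin{pmatrix}A_1&B_1\\A_2&B_2\end{pmatrix}.
\]
If $q^{-r}\delta_z^{-s}F$ has a nonzero limit as $q\to0$ for some $r\in\bb{R}$, we call this limit the leading term of $F$ at $s$ and denote it by $\ldt_sF$.

\begin{propertyA}
For each $\mu\in\Xi$, there are $r,\alpha,\alpha'\in\bb{Q}$ such that
\begin{enumerate}
\item[(A1)] $q^{-r}a^{-\alpha}z^{-\alpha'}E(\mu)$ is single-valued and holomorphic in $(a,z,v,q^{1/2})$,
\item[(A2)] $\ldt_sE(\mu)$ exists and belongs to $a^{\alpha}z^{\alpha'}[\mca{E}_s(\mu)]$ for every $s\in\bb{R}$.
\end{enumerate}
\end{propertyA}

\subsection{Duality and $q$-difference equations}

The other conditions are
\begin{gather}
\begin{aligned}
\delta_zE([2])&=-q^{-3/2}z^{-3}\cO(-1)E([2]),\\
\delta_zE([1,1])&=-q^{-1/2}z^{-1}\cO(-1)E([1,1]),
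\end{aligned}\label{qdiff}\\
(az)^{-1/2}E\text{ is single-valued and holomorphic in }(a,z,v),\label{holo}\\
\ldt_sE([2])=vz^{1/2}\cO(-\half),\quad\ldt_sE([1,1])=z^{1/2}\cO(\half)\quad(0<s<\half),\label{norm}\\
\Upsilon\cdot\Stab_+=E\cdot{}^t\!E^!,\quad\text{where }E^!\coloneqq\Omega E^{\ast}\Omega.\label{dual}
\end{gather}
Here $\Upsilon=\Upsilon(v;q)$ is some holomorphic function, possibly multi-valued. In view of (\ref{holo}), we may and do take $\alpha=\alpha'=\half$ in Property~A. The two diagonal entries of (\ref{dual}) are exchanged by $\ast$, so (\ref{dual}) is equivalent to
\begin{align}
A_2B_2^{\ast}+B_2A_2^{\ast}&=0,\label{D1}\\
A_1B_2^{\ast}+B_1A_2^{\ast}&=\Upsilon\,\vartheta(a^2)\vartheta(v^2z^2),\label{D2}\\
A_1B_1^{\ast}+B_1A_1^{\ast}&=\Upsilon\,S.\label{D3}
\end{align}

\section{Theta functions and $K$-theoretic canonical bases}

In this section we write down solutions of (\ref{dual}), and show that the leading terms of the simplest one are the $K$-theoretic canonical bases.

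\subsection{The three-term relation}

Put $\rho\coloneqq q^{1/8}\prod_{m\geq1}(1-q^m)$ and
\begin{gather*}
\theta(x)\coloneqq\rho\,\vartheta(x)=\sum_{m\in\bb{Z}}(-1)^mq^{\frac12(m+\frac12)^2}x^{m+\frac12},\\
\vartheta_0(x)\coloneqq\sum_{l\in\bb{Z}}q^{l^2}x^{2l},\qquad
\vartheta_1(x)\coloneqq\sum_{l\in\bb{Z}+\frac12}q^{l^2}x^{2l}.
\end{gather*}
The series for $\theta$ is Jacobi's triple product identity. The zeros of $\theta$ are the points of $q^{\bb{Z}}$, they are simple, and $\theta(qx)=-q^{-1/2}x^{-1}\theta(x)$. Let $V$ be the space of combinations of $\vartheta_0(x)$ and $\vartheta_1(x)$ with coefficients independent of $x$.

\begin{lem}\label{Laurent}
Let $h(x)$ be holomorphic on $\bb{C}^{\times}$.
\begin{enumerate}
\item If $h(qx)=h(x)$, then $h$ is constant.
\item If $x^{1/2}h(x)$ satisfies the $q$-difference equation of $\theta$, then it is a multiple of $\theta$.
\item We have $h(qx)=q^{-1}x^{-2}h(x)$ if and only if $h\in V$.
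\end{enumerate}
If $h$ depends holomorphically on parameters, so do the coefficients in (2) and (3).
\end{lem}

\begin{proof}
For $h=\sum h_nx^n$, the three equations read $q^nh_n=h_n$, $h_{n+1}=-q^{n+1}h_n$, and $h_{n+2}=q^{n+1}h_n$ respectively.
\end{proof}

\begin{lem}\label{three}
The function $\langle x,y\rangle\coloneqq\theta(xy)\theta(x/y)$ belongs to $V$ in each variable, and every $g\in V$ satisfies
\begin{equation}\label{W}
\langle x,y\rangle\,g(w)=\langle x,w\rangle\,g(y)-\langle y,w\rangle\,g(x).
\end{equation}
\end{lem}

\begin{proof}
Multiplying the two series gives
\[
\langle x,y\rangle=\sum_{i,j\in\bb{Z},\ i+j\text{ odd}}(-1)^{i-1}q^{(i^2+j^2)/4}x^iy^j=\vartheta_1(x)\vartheta_0(y)-\vartheta_0(x)\vartheta_1(y).
\]
So (\ref{W}) says that the $3\times3$ determinant of the values of $g,\vartheta_1,\vartheta_0$ at $x,y,w$ vanishes. This holds because $g\in V$.
\end{proof}

\subsection{Factorization of the stable matrix}

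\begin{lem}\label{product}
We have $S=\vartheta(v^2)\vartheta(za)\vartheta(z^2/a^2)/\vartheta(z/a)$.
\end{lem}

\begin{proof}
Take $w=(za)^{1/2}$, $x=z^2/w$, $y=a^2/w$, and $g=\langle vz/w,\,\cdot\,\rangle$ in (\ref{W}). This gives
\begin{multline*}
\theta(za)\theta(z^2/a^2)\,\theta(vz)\theta(v/a)\\
=\theta(z/a)\left(\theta(z^2)\theta(va)\theta(vz/a^2)+\theta(a^2)\theta(vz^2/a)\theta(v/z)\right).
\end{multline*}
Now compare with (\ref{Smirnov}).
\end{proof}

Let $f_0,f_1,f_2$ be holomorphic functions of $(v,\log q)$. Put $g\coloneqq f_1\vartheta_0+f_2\vartheta_1$ and
\[
E_{g,f_0}\coloneqq\begin{pmatrix}\theta(za)\,g(vz/a)&f_0\,\theta(v^2z/a)\\ \theta(z/a)\,g(vza)&f_0\,\theta(v^2za)\end{pmatrix}.
\]
The columns of this matrix are
\begin{equation}\label{columns}
\theta\bigl(v^2z\cO(-1)\bigr)\,g\bigl(v^{-1}z\cO(1)\bigr)\qquad\text{and}\qquad f_0\,\theta\bigl(z\cO(1)\bigr).
\end{equation}

\begin{prop}\label{exist}
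The matrix $E_{g,f_0}$ satisfies (\ref{qdiff}), (\ref{holo}), and (\ref{dual}) with $\Upsilon=\rho^2f_0\,g(v)$.
\end{prop}

\begin{proof}
Conditions (\ref{qdiff}) and (\ref{holo}) are read off from (\ref{columns}). Equation (\ref{D1}) holds since $A_2^{\ast}=-A_2$ and $B_2^{\ast}=B_2$. At $(x,y,w)=(vza,vz/a,v)$ and $(vz/a,va/z,v)$, the relation (\ref{W}) becomes
\begin{align}
\theta(a^2)\theta(v^2z^2)\,g(v)&=\theta(v^2za)\theta(za)\,g(vz/a)-\theta(v^2z/a)\theta(z/a)\,g(vza),\label{W1}\\
\frac{\theta(v^2)\theta(z^2/a^2)}{\theta(z/a)}\,g(v)&=\theta(v^2z/a)\,g(va/z)+\theta(v^2a/z)\,g(vz/a).\label{W2}
\end{align}
Multiplying (\ref{W1}) by $f_0$ gives (\ref{D2}). Multiplying (\ref{W2}) by $f_0\,\theta(za)$ gives (\ref{D3}), by Lemma~\ref{product}.
\end{proof}

\subsection{$K$-theoretic canonical bases}

Let $E_0\coloneqq E_{\vartheta_0,1}$ and $\Upsilon_0\coloneqq\rho^2\vartheta_0(v)$. Completing the square, we have
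\begin{equation}\label{square}
\begin{aligned}
q^{s^2/2}\,\theta(q^{-s}x)&=\sum_{l\in\bb{Z}+\frac12}(-1)^{l-\frac12}q^{(l-s)^2/2}x^{l},\\
q^{s^2}\vartheta_i(q^{-s}x)&=\sum_{l\in\bb{Z}+\frac i2}q^{(l-s)^2}x^{2l}\qquad(i=0,1).
\end{aligned}
\end{equation}
The leading terms come from the indices $l$ nearest to $s$. By (\ref{columns}), it follows that $E_0$ satisfies (\ref{norm}) and that $\ldt_sE_0(\mu)\in\pm z^{\frac12+\bb{Z}}P_s(\mu)$, where $P_s(\mu)$ is given by the following table with $m=\lfloor s\rfloor$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
s-m&P_s([2])&P_s([1,1])\\ \hline
0&v\cO(m-\half)-z^{-1}v^{-1}\cO(m+\half)&\cO(m+\half)-z^{-1}\cO(m-\half)\\
(0,\half)&v\cO(m-\half)&\cO(m+\half)\\
\half&v^{-1}\cO(m+\tfrac32)+z^{-2}v\cO(m-\half)&\cO(m+\half)\\
(\half,1)&v^{-1}\cO(m+\tfrac32)&\cO(m+\half)
\end{array}
\]
The matrix $P_s\coloneqq(P_s([2]),P_s([1,1]))$ is invertible, as one sees at $z^{-1}=0$.

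\begin{prop}\label{Kprop}
The $K$-theoretic canonical basis exists at every slope, we have $\Xi=\{[2],[1,1]\}$, and $[\mca{E}_s(\mu)]=\pm a^{\frac12+\bb{Z}}z^{\bb{Z}}P_s(\mu)$. In particular, $E_0$ satisfies (A2).
\end{prop}

\begin{proof}
We first prove bar invariance for all $s$ at once. Proposition~\ref{exist} gives $\Upsilon_0\Stab_+=E_0T$ with
\[
T=\begin{pmatrix}\theta(v^2za)&\theta(v^2a/z)\\ \theta(a/z)\vartheta_0(vza)&\theta(za)\vartheta_0(va/z)\end{pmatrix}.
\]
Since $\theta(x^{-1})=-\theta(x)$ and $\vartheta_0(x^{-1})=\vartheta_0(x)$, the substitution $a\mapsto a^{-1}$ sends $E_0$ to $\Omega E_0$ and $T$ to $-\overline{T}\Omega$. Hence $\Upsilon_0\Stab_-=-E_0\overline{T}$. As $\overline{\Upsilon_0}=\Upsilon_0$ and $\overline{D_+}=D_-$, we get
\[
\overline{E_0^{-1}\Stab_+D_+^{-1}}=-E_0^{-1}\Stab_-D_-^{-1}.
\]
There is a diagonal matrix $Q$ of signed monomials in $q$ and $z$ such that $(\delta_z^{-s}E_0)Q^{-1}$ tends to $P_s$. Apply $\delta_z^{-s}$ to the last equation, multiply on the left by $Q=\overline{Q}$, and let $q\to0$. The result is
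\[
\overline{P_s^{-1}\Stab^K_{+,s}}=-v\,P_s^{-1}\Stab^K_{-,s},
\]
which says that the columns of $a^{1/2}P_s$ are $\beta_s$-invariant.

Let $s$ be generic and let $n$ be the integer nearest to $s$, so that $\lfloor2s\rfloor=m+n$. By (\ref{square}), we have $\vartheta(q^{-t}xy)/\vartheta(q^{-t}y)\to x^{\lfloor t\rfloor+1/2}$ for $t\notin\bb{Z}$. Using this for $t=s,2s$ together with Lemma~\ref{product}, we find
\begin{align*}
\Stab^K_{+,s}&=v^{m+n}\begin{pmatrix}a-a^{-1}&(v-v^{-1})a^{-2n}\\0&va-v^{-1}a^{-1}\end{pmatrix}\\
&=v^{m+n}\begin{pmatrix}a&va^{-2n}\\a^{2n}&va\end{pmatrix}\cdot\begin{pmatrix}1&-v^{-1}a^{-2n-1}\\-v^{-1}a^{2n-1}&1\end{pmatrix}.
\end{align*}
The factor after the dot tends to $1$ as $v\to\infty$. The factor before it has columns
\[
v^{m-n+1}a^{\frac12+n}\cO(n-\half),\qquad v^{m-n}a^{\frac12-n}\cO(n+\half),
\]
which form a basis of $K_{H\times\bb{S}}(X)$. Up to integral powers of $a$ they are the columns of $a^{1/2}P_s$, in the same order if $n=m$ and in the opposite order if $n=m+1$. So they are $\beta_s$-invariant and form the canonical basis.

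Let $s$ be a wall, and define $\wc(a^{j}P_{s_+}(\mu))\coloneqq a^{j}P_{s_-}(\mu)$ for $j\in\half+\bb{Z}$. By the table, either $P_s(\mu)=P_{s_+}(\mu)=P_{s_-}(\mu)$, or $P_s(\mu)=P_{s_+}(\mu)\pm z^{-d}P_{s_-}(\mu)$ with $d>0$. In the second case we must express $P_{s_-}(\mu)$ in the columns of $P_{s_+}$ with coefficients in $v^{-1}\bb{Z}[a^{\pm1},v^{-1}]$. For $s=m$, each column of $P_{s_-}$ is $v^{-1}$ times a column of $P_{s_+}$. For $s=m+\half$, we have
\[
v\cO(m-\half)=v^{-1}(a+a^{-1})\cdot\cO(m+\half)-v^{-2}\cdot v^{-1}\cO(m+\tfrac32).
\]
Thus if $\mca{E}_{s_+}(p)=a^jP_{s_+}(\mu)$, then $\mca{E}_s(p)=a^jP_s(\mu)$ satisfies Definition~\ref{Kcan}, with no intermediate terms.

Finally, for fixed $\mu$, the maps $\wc$ and multiplication by $a$ link all the vectors $a^jP_s(\mu)$ with $s$ generic. These vectors have the form $v^{\pm1}a^j\cO(l)$ for $\mu=[2]$ and $a^j\cO(l)$ for $\mu=[1,1]$. So the two families are disjoint and are the elements of $\Xi$. The case $m=n=0$ above shows that they carry the stated labels.
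\end{proof}

\section{Classification of elliptic canonical bases}

\subsection{Main result}

We call functions $f_i(v;q)$ and real numbers $c_i$, $i=0,1,2$, \emph{admissible} if each $q^{-c_i}f_i$ is single-valued and holomorphic in $(v,q^{1/2})$ and
\[
f_0=q^{c_0}\bigl(1+O(q^{1/2})\bigr),\quad f_1=q^{c_1}\bigl(1+O(q^{1/2})\bigr),\quad f_2=q^{c_2}O(1),\quad c_2\geq c_1+\tfrac34.
\]

\begin{thm}[Hikita]\label{main}
If $E$ and $\Upsilon$ satisfy (\ref{qdiff})--(\ref{dual}) and Property~A, then there are admissible $f_i,c_i$ such that
\begin{align*}
E([2])&=f_1\sum_{l,m\in\bb{Z}}(-1)^mq^{l^2+\frac12(m+\frac12)^2}v^{-2l+2m+1}z^{2l+m+\frac12}\cO(2l-m-\half)\\
&\quad+f_2\sum_{l,m\in\bb{Z}}(-1)^mq^{(l+\frac12)^2+\frac12(m+\frac12)^2}v^{-2l+2m}z^{2l+m+\frac32}\cO(2l-m+\half),\\
E([1,1])&=f_0\sum_{m\in\bb{Z}}(-1)^mq^{\frac12(m+\frac12)^2}z^{m+\frac12}\cO(m+\half),\\
\Upsilon&=\rho^2f_0\bigl(f_1\vartheta_0(v)+f_2\vartheta_1(v)\bigr).
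\end{align*}
The exponents can be chosen so that
\begin{equation}\label{cong}
c_0,c_1\in\bb{Q},\qquad c_2-c_1\in\tfrac14+\half\bb{Z}.
\end{equation}
Conversely, for any admissible $f_i,c_i$, these formulas satisfy (\ref{qdiff})--(\ref{dual}) and (A2). They also satisfy (A1) if (\ref{cong}) holds.
\end{thm}

This is \cite[Theorem 4.1]{H2} with two corrections, both implicit in the proof given there. First, the factor $\rho^2$ is missing from the printed formula for $\Upsilon$, which gives the function called $\Upsilon'$ in \cite[Section 4.3]{H2}. Second, the printed statement leaves the branching in $q$ unspecified and omits (\ref{cong}). This condition matters only for (A1), where it cannot be dropped: $(f_0,f_1,f_2)=(1,1,q)$ is admissible but violates (A1), by (\ref{branch}) below.

Expanding (\ref{columns}) shows that the formulas of the theorem say exactly that $E=E_{g,f_0}$ and $\Upsilon=\rho^2f_0\,g(v)$, with $g=f_1\vartheta_0+f_2\vartheta_1$. We first show that every solution has this form, and then determine which $f_i$ occur.

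\subsection{Solving the bilinear equation}

\begin{prop}\label{unique}
If $E$ and $\Upsilon$ satisfy (\ref{qdiff})--(\ref{dual}) and (A1), then $E=E_{g,f_0}$ and $\Upsilon=\rho^2f_0\,g(v)$ for some holomorphic functions $f_0,f_1,f_2$ of $(v,\log q)$.
\end{prop}

\begin{proof}
We suppress the dependence on $(v,\log q)$. By (\ref{qdiff}), (\ref{holo}), and Lemma~\ref{Laurent}(2), we have
\[
B_1=b_1(a)\,\theta(v^2z/a),\qquad B_2=b_2(a)\,\theta(v^2za)
\]
with $b_1,b_2$ holomorphic on $\bb{C}^{\times}$. By (\ref{norm}), neither $b_2$ nor $\det E$ vanishes identically. Eliminating $A_2^{\ast}$ from (\ref{D1}) and (\ref{D2}) gives
\[
b_2(z)\det E=b_2(a)\,\Upsilon\,\vartheta(a^2)\vartheta(v^2z^2).
\]
In particular $\Upsilon\neq0$. The operator $\delta_z$ multiplies both $\det E$ and $\vartheta(v^2z^2)$ by $q^{-2}v^{-4}z^{-4}$. Hence $b_2(qz)=b_2(z)$, so $b_2$ is a constant, which we call $f_0$.

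Now (\ref{D1}) says that $A_2^{\ast}=-A_2$. So $A_2$ vanishes at $z=a$, and by (\ref{qdiff}) at all $z\in q^{\bb{Z}}a$. Therefore $G(a,z)\coloneqq A_2/\theta(z/a)$ is single-valued, holomorphic, and symmetric in $a$ and $z$. By (\ref{qdiff}) and the symmetry,
\[
G(a,qz)=q^{-1}(vza)^{-2}G(a,z)=G(qa,z).
\]
Thus $t\mapsto G(ta,z/t)$ is invariant under $t\mapsto qt$, and hence constant. This means that $G=g(vza)$ for a holomorphic function $g$, and $g\in V$ by Lemma~\ref{Laurent}(3). The second row of $E$ is therefore that of $E_{g,f_0}$.

Subtracting $b_1(a)$ times (\ref{W1}) from (\ref{D2}), we obtain
\[
\theta(v^2za)\bigl(f_0A_1-b_1(a)\theta(za)g(vz/a)\bigr)=\bigl(\rho^{-2}\Upsilon-b_1(a)g(v)\bigr)\theta(a^2)\theta(v^2z^2).
\]
Setting $z=v^{-2}a^{-1}$ gives $\Upsilon=\rho^2b_1(a)g(v)$. So $b_1$ is a nonzero constant, and both sides vanish identically. With $\lambda\coloneqq b_1/f_0$, we have shown that
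\[
E=\diag(\lambda,1)\,E_{g,f_0},\qquad\Upsilon=\lambda\,\rho^2f_0\,g(v).
\]
Comparing (\ref{D3}) for $E$ with (\ref{D3}) for $E_{g,f_0}$, which holds by Proposition~\ref{exist}, gives $\lambda^2=\lambda$. Hence $\lambda=1$.
\end{proof}

\subsection{Behavior at $q=0$}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{exist} and \ref{unique}, it remains to decide when $E=E_{g,f_0}$ satisfies (\ref{norm}) and Property~A. We compare $E$ with $E_0$, which satisfies (\ref{norm}) and (A2) by section 3.3. Below, $x$ stands for $vza^{\pm1}$.

The series $q^{-1/8}\theta$, $\vartheta_0$, and $q^{-1/4}\vartheta_1$ contain only integral powers of $q$. Moreover, $f_1\vartheta_0$ and $f_2\vartheta_1$ are the even and odd parts of $g$ under $x\mapsto-x$. So (A1) holds if and only if, for some $r_0,r_1\in\bb{Q}$,
\begin{equation}\label{branch}
q^{-r_0}f_0,\quad q^{-r_1}f_1,\quad q^{-r_1+\frac14}f_2\quad\text{are single-valued in }(v,q^{1/2}).
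\end{equation}

Suppose that $f_i,c_i$ are admissible. Then (\ref{cong}) implies (\ref{branch}). By (\ref{square}), the even part of $q^{s^2}g(q^{-s}x)$ has order at most $c_1+\frac14$ in $q$, while the odd part has order at least $c_2>c_1+\frac14$. Hence $\ldt_sg(x)=\ldt_s\vartheta_0(x)$ for every $s$. So the columns of $E$ have the same leading terms as those of $E_0$, and $E$ satisfies (\ref{norm}) and (A2).

Conversely, suppose that $E$ satisfies (\ref{norm}) and Property~A. By (\ref{norm}) at $s=\frac14$, there are $c_0,c_1\in\bb{R}$ such that $q^{-c_0}f_0\to1$ and $q^{-c_1}g(q^{-1/4}x)\to1$. We have $\vartheta_0(q^{-1/4}x)\to1$ and $\vartheta_1(q^{-1/4}x)\to x$, so taking even and odd parts gives
\[
q^{-c_1}f_1\to1,\qquad q^{-c_1}f_2\to0.
\]
The functions in (\ref{branch}) thus grow at most like a power of $|q|^{-1}$, and so are meromorphic at $q^{1/2}=0$. It follows that $c_i\in r_i+\half\bb{Z}$ for $i=0,1$, and that $q^{-c_0}f_0$, $q^{-c_1}f_1$, $q^{-c_1+1/4}f_2$ are power series in $q^{1/2}$ with constant terms $1,1,0$. In particular,
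\[
f_2=q^{c_1+\frac14}\bigl(\gamma(v)+O(q^{1/2})\bigr)
\]
for some function $\gamma$. At $s=\half$, formula (\ref{square}) now gives
\[
\ldt_{1/2}\,g(x)=1+\gamma x+x^2,\qquad\ldt_{1/2}\,\vartheta_0(x)=1+x^2.
\]
Since both $E$ and $E_0$ satisfy (A2), the quotient of these two polynomials lies in $\pm a^{\bb{Z}}z^{\bb{Z}}$. It tends to $1$ as $z\to0$, so it equals $1$, and $\gamma=0$. With $c_2\coloneqq c_1+\frac34$, the $f_i,c_i$ are therefore admissible and satisfy (\ref{cong}).
\end{proof}

\begin{thebibliography}{AO}

\bibitem[AO]{AO} M. Aganagic and A. Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. \textbf{34} (2021), 79--133.

\bibitem[BR]{BR} T. M. Botta and R. Rim\'anyi, \emph{Hall algebra multiplication for stable envelopes on bow varieties}, arXiv:2504.14428.

\bibitem[H1]{H1} T. Hikita, \emph{Elliptic canonical bases for toric hyper-K\"ahler manifolds}, arXiv:2003.03573.

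\bibitem[H2]{H2} T. Hikita, \emph{Non-toric examples of elliptic canonical bases I}, arXiv:2410.12770.

\bibitem[KL]{KL} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[K]{K} T. H. Koornwinder, \emph{On the equivalence of two fundamental theta identities}, Anal. Appl. \textbf{12} (2014), 711--725; arXiv:1401.5368.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Bases in equivariant $K$-theory}, Represent. Theory \textbf{2} (1998), 298--369.

\bibitem[S]{S} A. Smirnov, \emph{Elliptic stable envelope for Hilbert scheme of points in the plane}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1804.08779.

\end{thebibliography}

\end{document}
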